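\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\parskip \medskipamount

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the limit profile of the Diaconis--Gangolli random walk on contingency tables over $\Z/q\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Diaconis--Gangolli random walk samples matrices over $\Z/q\Z$ with given row and column sums. We determine its limit profile on $m\times n$ tables, assuming no relation between $m$, $n$ and $q$. For square tables, the total variation distance at time $\frac{n^2}{4(1-\cos\frac{2\pi}{q})}(\log n+c)$ tends to $2\Phi(e^{-c}/2)-1$ if $q=2$, and to $2\Phi(e^{-c}/\sqrt2)-1$ uniformly in $q\ge3$. Thus cutoff holds for every modulus, and the window has exact order $n^2q^2$. Our formula has polynomially small relative error at all times. We also treat multiway tables, all $L^p$ distances and relative entropy.
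\end{abstract}

\section{Introduction}

A bipartite graph can be recorded as a matrix whose row and column sums are the degrees. The Markov chain of Diaconis and Gangolli \cite{DG} samples matrices with given sums by altering the four corners of a random rectangle. If only the parities of the degrees are prescribed, no move has to be rejected, and the chain becomes a random walk on an abelian group. The same is true for any modulus $q\ge2$. We write $\Z_q=\Z/q\Z$ and $[n]=\{1,\dots,n\}$.

\begin{definition}
Let $r\in\Z_q^m$ and $c\in\Z_q^n$ have the same total. The set $\Omega$ of contingency tables with margins $(r,c)$ consists of the matrices in $\Z_q^{m\times n}$ with row sums $r$ and column sums $c$.
\end{definition}

One step of the walk selects ordered pairs of distinct rows $i,i'$ and distinct columns $j,j'$ uniformly at random. It adds $1$ at $(i,j)$ and $(i',j')$, and subtracts $1$ at $(i,j')$ and $(i',j)$. Let $P_A^t$ be the law after $t$ steps from $A$, let $\mathcal U$ be the uniform law on $\Omega$, and put
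\[
d(t)=\max_{A\in\Omega}\|P^t_A-\mathcal U\|_{T.V.},\qquad t_{mix}(\ep)=\min\{t\ge0: d(t)\le\ep\}.
\]
A sequence of chains has \emph{cutoff} if $t_{mix}(1-\ep)/t_{mix}(\ep)\to1$ for every $\ep\in(0,1/2)$.

For $m=n$, Nestoridi and Nguyen \cite{NN} showed that
\[
t_{mix}(\ep)=\frac{n^2}{4(1-\cos\frac{2\pi}q)}\Big(\log n+O_\ep\big(\sqrt{\log n}\,\log\log n\,\log q\big)\Big).
\]
This gives cutoff when $\log q=o(\sqrt{\log n}/\log\log n)$. We remove the restrictions on the modulus and on the shape, and find the asymptotics of $d(t)$ itself. Throughout, $\Phi$ is the standard normal distribution function, and
\[
\Psi(\sigma)=2\Phi(\sigma/2)-1,\qquad
\kappa=\begin{cases}1&\text{if }q=2,\\ 2&\text{if }q\ge3.\end{cases}
\]

\begin{theorem}\label{main}
There are absolute constants $C,\delta>0$ with the following property. Let $q\ge2$, $2\le m\le n$ and $n\ge C$. Put $\gamma=\frac4{mn}(1-\cos\frac{2\pi}q)$. Let $K=\kappa mn$ if $m\ge3$, and $K=\kappa n$ if $m=2$. Then, for all margins and all integers $t\ge0$,
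\[
\left|\frac{d(t)}{\Psi\big(\sqrt K(1-\gamma)^t\big)}-1\right|\le Cn^{-\delta}.
\]
\end{theorem}

In particular, for fixed $\ep\in(0,1)$ and uniformly in $m$ and $q$,
\[
t_{mix}(\ep)=\frac{mn}{4(1-\cos\frac{2\pi}q)}\Big(\frac12\log K-\log\Psi^{-1}(\ep)+o(1)\Big)\qquad\text{as }n\to\infty.
\]
So there is always cutoff, with a window of exact order $mnq^2$.

Theorem \ref{main} is a special case of a result on $k$-way tables. Let $V=[n_1]\times\dots\times[n_k]$ with $k\ge1$ and all $n_i\ge3$. A \emph{line} of $V$ is obtained by fixing all coordinates but one. Let $G$ be the group of arrays in $\Z_q^V$ that sum to zero along every line. A nonempty set $\Omega$ of tables with prescribed line sums is a coset of $G$. For $a,b\in V$, define the integer array
\begin{equation}\label{eq:box}
B_{a,b}=(e_{a_1}-e_{b_1})\otimes\dots\otimes(e_{a_k}-e_{b_k}).
\end{equation}
If $a_i\ne b_i$ for all $i$, we call $B_{a,b}$ a \emph{box}, and the $2^k$ cells of its support are its \emph{corners}. A \emph{random box} $B$ is obtained by choosing such a pair $(a,b)$ uniformly. The $k$-way walk adds an independent random box at each step.

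For $k=2$ this is the walk above. A $2\times n$ table with given margins is determined by its first row, which performs the walk with $k=1$. Set
\[
N=|V|,\qquad K=\kappa N,\qquad \gamma=\frac{2^k}{N}\Big(1-\cos\frac{2\pi}q\Big),\qquad \lambda=1-\gamma,
\]
\[
\sigma_t=\sqrt K\lambda^t,\qquad \tau_t=K\lambda^t .
\]
The density $f_t(x)=|G|\,P^t_A(A+x)$, for $x\in G$, does not depend on $A$. Norms and expectations of functions on $G$ refer to the uniform measure, so that $d(t)=\frac12\|f_t-1\|_1$.

\begin{theorem}\label{multi}
Consider the $k$-way walk with any $q\ge2$ and any sides $n_i\ge3$ such that
\begin{equation}\label{eq:range}
k2^k\le\frac{\log N}{400\log\log N}.
\end{equation}
Put $R=N^{1/(100k2^k)}$, so that $R\ge(\log N)^4$.
\begin{itemize}
\item[(a)] (Total variation) There is an absolute constant $C$ such that, if $N\ge C$, then
\[
\left|\frac{d(t)}{\Psi(\sigma_t)}-1\right|\le CR^{-1/96}\qquad\text{for all }t\ge0.
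\]
\item[(b)] ($L^p$ and entropy) Suppose that $N\to\infty$ and $\sigma_t\to\sigma\in(0,\infty)$. Let $Z$ be standard normal. For each $1\le p<\infty$,
\[
\|f_t-1\|_p\to\|e^{\sigma Z-\sigma^2/2}-1\|_p,\qquad\text{and}\qquad \E[f_t\log f_t]\to\sigma^2/2.
\]
\item[(c)] (Pointwise limit) Suppose that $N\to\infty$ and $\tau_t\to\tau\in(0,\infty)$. Then
\[
\max_{x\in G}\Big|f_t(x)-\exp\Big(\frac\tau N\sum_{v\in V}\cos\frac{2\pi x_v}q\Big)\Big|\to0.
\]
In particular, $\|f_t-1\|_\infty\to e^\tau-1$.
\end{itemize}
In (b) and (c), the parameters $k,q,n_1,\dots,n_k$ may vary arbitrarily subject to \eqref{eq:range}.
\end{theorem}

Part (a) with $k\in\{1,2\}$ gives Theorem \ref{main}, since then $R\ge n^{1/400}$. We also obtain a complete criterion for cutoff.

\begin{corollary}\label{cor}
Fix $k$. A sequence of $k$-way walks, with arbitrary moduli and sides $n_i\ge3$, has cutoff if and only if $N\to\infty$.
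\end{corollary}

\subsection{Literature}

The closest earlier results are those of Nestoridi and Nguyen \cite{NN} and of Fang and Heeszel \cite{FH}. The latter work in continuous time and with very large moduli. They prove cutoff with window $O(mnq^2)$ when $m\asymp n$ and $q\gg mn$, and the analogous result for $k=1$ when $q\gg n$. Our profile also holds in continuous time (Remark \ref{rem:cont}).

Recently, Blachar, Hermon and Salez \cite{BHS} gave a general criterion for cutoff of continuous-time walks on abelian groups. It asks that $\mathrm{gap}\cdot t_{mix}\gg\max\{1,\log\frac1{\mu_\star t_{mix}}\}$, where $\mu_\star$ is the least positive jump probability. For $n\times n$ tables, $\mu_\star\asymp n^{-4}$. The criterion therefore applies when $q\ge n^{1-o(1)}$ but not when $q\le n^{1-\ep}$. It does not give the location or the profile of the cutoff.

The function $\Psi$ is the profile found on the hypercube by Diaconis, Graham and Morrison \cite{DGM}. Teyssier \cite{T} and Nestoridi and Olesker-Taylor \cite{NO} developed the approach of computing a profile by approximating the dominant part of a spectral expansion.

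Our proof uses the Fourier setting of \cite{NN}, and our distinction between dense and sparse parts of an array is related to their distinction between big and small rows. In place of their count of nonzero intervals, we use minimal representatives, as Linial and Meshulam \cite{LM} did for random complexes. Lemma \ref{lm:cone} is the standard averaging argument for coboundary expansion, due to Meshulam and Wallach \cite{MW} and Gromov \cite{Gr}; see \cite{DK} for multipartite complexes and \cite{DiGo} for random boxes. That argument loses a factor $2^k$. The main point here is that the loss can be confined to a part of the array that has very little entropy (Lemmas \ref{lm:split} and \ref{lm:count}).

\subsection{Theorem \ref{multi} cannot hold for all $k$}

For large $N$, condition \eqref{eq:range} allows every $k\le(1-\ep)\log_2\log N$. The next proposition shows that the constant $1$ is optimal for part (b), and that part (a) can fail at $k=(2+\ep)\log_2\log N$. We do not determine the total variation behavior between these two thresholds.

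\begin{proposition}
Let $q=2$ and $n_1=\dots=n_k=n\ge\max\{2k,10\}$, and let $N\to\infty$. Put $t=\lceil\gamma^{-1}\log N\rceil$, so that $\sigma_t\to0$.
\begin{itemize}
\item[(a)] If $2^k\ge20\log N$, then $\|f_t-1\|_2\to\infty$.
\item[(b)] If $2^k\ge8(\log N)^2$, then $d(t)\to1$.
\end{itemize}
\end{proposition}

\begin{proof}
Here $\gamma=2^{k+1}/N$. In case (a) we have $t\le N/20$ for large $N$. The walk leaves the slice $\{v_1=1\}$ untouched with probability $(1-2/n)^t$. By Lemma \ref{lm:free} below, a uniform element of $G$ vanishes on this slice with probability $2^{-(n-1)^{k-1}}\le2^{-N/(2n)}$. Cauchy--Schwarz gives
\[
\|f_t\|_2^2\ge(1-2/n)^{2t}\,2^{N/(2n)}\ge e^{-N/(4n)}\,2^{N/(2n)}\to\infty .
\]
In case (b) we have $t\le N/(8\log N)$ for large $N$. Thus $P_A^t$ is supported on at most $N^{2t}\le e^{N/4}$ tables, whereas $|G|\ge2^{N/2}$.
\end{proof}

\section{The walk on multiway tables as a random walk on a group}

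We begin with the structure of $G$. Let $V^\circ=\prod_i[n_i-1]$ and $o=(n_1,\dots,n_k)$.

\begin{lemma}\label{lm:free}
Restriction to $V^\circ$ is an isomorphism from $G$ to $\Z_q^{V^\circ}$, and the boxes generate $G$.
\end{lemma}

\begin{proof}
The line sums determine the entries outside $V^\circ$, one direction at a time, so restriction is injective. For $a\in V^\circ$, the box $B_{a,o}$ lies in $G$ and restricts to $e_a$.
\end{proof}

The characters of $G$ are the functions $\chi_y(x)=\exp(2\pi i\langle y,x\rangle/q)$ with $y\in\Z_q^V$. By Lemma \ref{lm:free}, two arrays give the same character exactly when they have the same pairing with every box.

\subsection{Fourier transform and a norm on the characters}

A \emph{norm} on a finite abelian group $H$ is a function $\nu:H\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $\nu(-h)=\nu(h)$ and $\nu(h+h')\le\nu(h)+\nu(h')$. On $\Z_q$ we use the normalized chord length
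\[
\nu(a)=\frac{|1-e^{2\pi ia/q}|}{|1-e^{2\pi i/q}|}=\frac{|\sin(\pi a/q)|}{\sin(\pi/q)}.
\]
Then $\nu(\pm1)=1$. For integers $2\le a\le q/2$ we have
\begin{equation}\label{eq:chord}
\nu(a)\ge2\cos(\pi/q)\ge\sqrt2,\qquad \nu(a)\ge 2a/\pi\ge a/2 .
\end{equation}

A \emph{grid} with $l$ directions is a product $\Gamma$ of $l$ sets $[n_i]$ with $n_i\ge3$. Its boxes are defined as in \eqref{eq:box}. Boxes have integer entries, so $\langle y,B\rangle\in H$ makes sense for any $y\in H^\Gamma$.

\begin{definition}
Let $(H,\nu)$ be a normed group and $\Gamma$ a grid with $l$ directions. For $y\in H^\Gamma$ and a random box $B$ of $\Gamma$, put
\[
\|y\|=\sum_{v\in\Gamma}\nu(y_v),\qquad E(y)=\frac{|\Gamma|}{2^l}\,\E\,\nu(\langle y,B\rangle).
\]
Let $H[\Gamma]$ be the quotient of $H^\Gamma$ by the subgroup $\{E=0\}$, equipped with the norm $E$. An array is \textbf{minimal} if it minimizes $\|\cdot\|$ in its class. If $l=0$, then $\Gamma$ is a point and $H[\Gamma]=H$.
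\end{definition}

A given cell is a corner of $B$ with probability $2^l/|\Gamma|$, so $E(he_v)=\nu(h)$. A random box of $\Gamma_1\times\Gamma_2$ is the tensor product of independent random boxes of the factors. Hence, as normed groups,
\begin{equation}\label{eq:assoc}
H[\Gamma_1\times\Gamma_2]=(H[\Gamma_1])[\Gamma_2].
\end{equation}

The character group of $G$ is $\widehat G=\Z_q[V]$. Since $B$ and $-B$ have the same law, Fourier inversion gives $f_t=\sum_{y\in\widehat G}\lambda_y^t\chi_y$, where
\begin{equation}\label{eq:eigen}
\lambda_y=\E\cos\frac{2\pi\langle y,B\rangle}q=1-\Big(1-\cos\frac{2\pi}q\Big)\,\E\big[\nu(\langle y,B\rangle)^2\big].
\end{equation}
In particular $\lambda_{\pm e_v}=\lambda$. Moreover $\lambda_y\le1-\gamma E(y)$ for every $y$, because $\nu^2\ge\nu$ on $\Z_q$.

\begin{lemma}\label{lm:gap}
The group $\Z_q[\Gamma]$ has exactly $\kappa|\Gamma|$ elements of norm $1$, namely the classes of the arrays $\pm e_v$. Every other nonzero element has norm at least $4/3$.
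\end{lemma}

\begin{proof}
For a grid with no directions, use \eqref{eq:chord}. By \eqref{eq:assoc} we may add one direction at a time. Suppose that all nonzero norms in $H$ are $1$ or at least $4/3$. Let $n\ge3$ and let $y\in H^n$ be nonconstant. Then
\[
E(y)=\frac1{n-1}\sum_{a<b}\nu(y_a-y_b).
\]
If some value occurs $n-1$ times, then $y$ is equivalent to some $he_a$ with $h\ne0$, and $E(y)=\nu(h)$. The classes of these arrays are distinct, since the difference of two of them has a zero entry and so is constant only if it is zero.

Suppose that no value occurs $n-1$ times. If $n=3$, the entries are distinct and $E(y)\ge3/2$. If $n\ge4$, some union of level sets of $y$ has size $s\in[2,n-2]$. Then $E(y)\ge s(n-s)/(n-1)\ge2(n-2)/(n-1)\ge4/3$.
\end{proof}

Write $\lambda_y^+=\max\{\lambda_y,0\}$. When $\gamma<1$, Lemma \ref{lm:gap} and Bernoulli's inequality give
\begin{equation}\label{eq:bern}
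\lambda_y^+\le\lambda^{E(y)} .
\end{equation}

\begin{lemma}\label{lm:cone}
Let $\Gamma$ have $l$ directions. Every minimal $y\in H^\Gamma$ satisfies $\|y\|\le2^lE(y)$. Consequently, if $0<\theta<1$ and $u=\theta^{2^{-l}}\le1/4$, then
\begin{equation}\label{eq:crude}
\sum_{y\in\Z_q[\Gamma]}\theta^{E(y)}\le\exp(6|\Gamma|u).
\end{equation}
\end{lemma}

\begin{proof}
For $b\in\Gamma$ define the array $y^b$ by $y^b_a=\langle y,B_{a,b}\rangle$. Expanding \eqref{eq:box}, we see that $y^b_a-y_a$ is a sum of terms, each independent of at least one coordinate of $a$. Such terms pair to zero with every box, so $y^b$ is equivalent to $y$. Also $y^b_a=0$ if $a_i=b_i$ for some $i$. The average of $\|y^b\|$ over $b$ is therefore
\[
\prod_i(n_i-1)\cdot\E\,\nu(\langle y,B\rangle)\le2^lE(y),
\]
which proves the first claim. Choosing a minimal array in each class, we bound the sum in \eqref{eq:crude} by $(\sum_{a\in\Z_q}u^{\nu(a)})^{|\Gamma|}$. By \eqref{eq:chord},
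\[
\sum_{a\ne0}u^{\nu(a)}\le2u+2\sum_{a\ge2}u^{a/2}\le6u.\qedhere
\]
\end{proof}

\subsection{The negative eigenvalues}

In \cite{NN}, a relation among three boxes is used to show that $\lambda_y\ge-28/29$. The same relation gives the following.

\begin{lemma}\label{lm:neg}
Every eigenvalue satisfies $\lambda_y\ge-1/2$.
\end{lemma}

\begin{proof}
Choose distinct $a,b,c\in[n_1]$ uniformly, and an independent random box $B'$ in the other directions ($B'=1$ if $k=1$). Let $z_j=\exp(2\pi i\langle y,e_j\otimes B'\rangle/q)$. Then $0\le\E|z_a+z_b+z_c|^2=3+6\lambda_y$.
\end{proof}

\section{Proof of Theorem \ref{multi}}

We assume \eqref{eq:range}, and that $N$ exceeds a sufficiently large absolute constant. All implied constants are absolute. We will often use that
\begin{equation}\label{eq:sizes}
k2^k\le\log N\le R^{1/4},\qquad R^{2k}\le N^{1/100},\qquad \gamma\le R^{-2}.
\end{equation}
If $\lambda^t\le N^{-1/3}$, then $t\ge\frac{\log N}{6\gamma}\ge\frac{q^2N\log N}{12\pi^22^k}\ge q^2N$. For such $t$, Lemma \ref{lm:neg} gives
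\begin{equation}\label{eq:neg}
\sum_{y:\lambda_y<0}|\lambda_y|^t\le q^N2^{-q^2N}\le2^{-N}.
\end{equation}

Call direction $i$ \emph{long} if $n_i>R^2$, and \emph{short} otherwise. Write $V=U\times W$, where $U$ is the grid of short directions and $W$ is the grid of long directions. Let $M=|U|$, and let $l$ be the number of long directions. Since $M\le R^{2k}\le N^{1/100}$, we have $l\ge1$. Also
\begin{equation}\label{eq:long}
4MN^{-1/3}\le\frac1R,\qquad \prod_{i\text{ long}}\Big(1-\frac1{n_i}\Big)\ge1-\frac1R .
\end{equation}
We absorb the short directions into the alphabet. From now on $H=\Z_q[U]$, and its norm is again denoted by $\nu$. By \eqref{eq:assoc}, $\widehat G=H[W]$.

Let $G_U$ be the group of arrays on $U$ with zero line sums; it is $\Z_q$ if there are no short directions. Its character group is $H$. A table $x\in G$ consists of blocks $x_w=(x_{u,w})_{u\in U}\in G_U$, indexed by $w\in W$. Put $W^\circ=\prod_{i\text{ long}}[n_i-1]$. By Lemma \ref{lm:free}, if $x$ is uniform on $G$, the blocks $(x_w)_{w\in W^\circ}$ are independent and uniform on $G_U$. Define
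\[
\phi(x_w)=\sum_{h\in H:\,\nu(h)=1}\chi_h(x_w)=\kappa\sum_{u\in U}\cos\frac{2\pi x_{u,w}}q,\qquad
g_t(x)=\prod_{w\in W^\circ}\big(1+\lambda^t\phi(x_w)\big).
\]
By Lemma \ref{lm:gap} and orthogonality, $\phi$ has mean $0$ and variance $\kappa M$, and $|\phi|\le\kappa M$.

We will show that $f_t$ is close to $g_t$. First we show that the Fourier coefficients of $f_t$ nearly dominate those of $g_t$. Then we show that their sum is hardly larger.

\subsection{The lower bound on the eigenvalues}

Let $\mathcal Y_j$ be the set of arrays in $H^W$ that have exactly $j$ nonzero entries, all of norm $1$ and all located in $W^\circ$. Distinct arrays supported in $W^\circ$ give distinct characters, by the independence just noted. We may thus regard the $\mathcal Y_j$ as disjoint subsets of $\widehat G$, with
\[
|\mathcal Y_j|=\binom{|W^\circ|}j(\kappa M)^j\le \frac{K^j}{j!}.
\]
Set $\mu_y=\lambda^j$ for $y\in\mathcal Y_j$, and $\mu_y=0$ if $y$ lies in none of these sets. Then $g_t=\sum_y\mu_y^t\chi_y$ for $t\ge1$.

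\begin{lemma}\label{lm:lower}
For $y\in\mathcal Y_j$ and $t\ge1$, we have $(\lambda_y^+)^t\ge\lambda^{jt}(1-5\gamma tj^2/R^2)$.
\end{lemma}

\begin{proof}
As an array on $V$, the class $y$ has a representative with $j$ nonzero entries, each equal to $\pm1$. Any two of their cells differ in a long coordinate. Given that one of these cells is a corner of $B$, any other is a corner with probability at most $1/(R^2-1)\le2/R^2$. Let $D$ be the number of these cells that are corners. Then
\[
\E\big[\nu(\langle y,B\rangle)^2\big]\le\E D^2\le\frac{2^k}N\Big(j+\frac{2j^2}{R^2}\Big).
\]
So \eqref{eq:eigen} gives $\lambda_y\ge1-\gamma j-2\gamma j^2/R^2$. If $\gamma j\le1$, then
\[
\lambda^{-j}\lambda_y^+\ge(1+\gamma j)\lambda_y^+\ge1-\gamma^2j^2-4\gamma j^2/R^2\ge1-5\gamma j^2/R^2 .
\]
If $\gamma j>1$, the last expression is negative, so it is again a lower bound for $\lambda^{-j}\lambda_y^+$. To finish, use $z^t\ge1-t(1-z)$ for $z\ge0$.
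\end{proof}

\subsection{The upper bound on the eigenvalues}

We start with a single block. Let $F(\theta)=\sum_{h\in H\setminus\{0\}}\theta^{\nu(h)}$.

\begin{lemma}\label{lm:block}
If $0<\theta\le N^{-1/3}$, then $F(\theta^{2^{-l}})\le R^{-3}$ and $F(\theta)\le\kappa M\theta(1+1/R)$.
\end{lemma}

\begin{proof}
We have $\theta^{2^{-k}}\le R^{-24k}$. The grid $U$ has $k-l$ directions and at most $R^{2k}$ cells. So \eqref{eq:crude} gives
\[
F(\theta^{2^{-l}})\le\exp(6R^{-22k})-1\le R^{-3},\qquad F(\theta^{1/8})\le\exp(6R^{-k})-1\le1 .
\]
If $\nu(h)\ge4/3$, then $\theta^{\nu(h)}\le\theta^{7/6}\theta^{\nu(h)/8}$. Lemma \ref{lm:gap} now yields $F(\theta)\le\kappa M\theta+\theta^{7/6}$. Finally, $\theta^{1/6}\le N^{-1/18}\le1/R$.
\end{proof}

\begin{definition}
A \textbf{flat} is a subset of $W$ obtained by letting a nonempty set of coordinates vary and fixing the others. Given $S\subset W$, a flat $L$ is \textbf{big} if $|S\cap L|\ge|L|/R$. The \textbf{dense part} $S''$ of $S$ consists of the cells of $S$ that lie in a big flat. The \textbf{sparse part} is $S'=S\setminus S''$. If $y\in H^W$ has support $S$, we write $y=y'+y''$, with $y'$ supported on $S'$ and $y''$ on $S''$.
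\end{definition}

Note that $W$ itself is a flat. Put $\eta=2^{k+2}/R$. The next lemma says that the loss in Lemma \ref{lm:cone} is incurred only on the dense part.

\begin{lemma}\label{lm:split}
Every minimal $y\in H^W$ satisfies $E(y)\ge(1-\eta)\|y'\|+2^{-l}\|y''\|$.
\end{lemma}

\begin{proof}
Let $B$ be a random box of $W$, and let $T(B)$ be the sum of $\nu(y_w)$ over the corners $w$ of $B$ that lie in $S'$. If $B$ has at most one corner in $S$, then
\[
\nu(\langle y,B\rangle)=\nu(\langle y'',B\rangle)+T(B).
\]
For any other box, the triangle inequality gives $\nu(\langle y,B\rangle)\ge\nu(\langle y'',B\rangle)-T(B)$. Let $p_w$ be the probability that $B$ has a corner in $S\setminus\{w\}$, given that $w$ is a corner. Taking expectations, we obtain
\begin{equation}\label{eq:split}
E(y)\ge E(y'')+\sum_{w\in S'}(1-2p_w)\,\nu(y_w).
\end{equation}

Fix $w\in S'$ and condition on $w$ being a corner. Let $J$ be a nonempty set of long directions, and let $L$ be the flat through $w$ in which these coordinates vary. The corner that differs from $w$ exactly in the coordinates $J$ is uniform on a subset of $L$ of size $\prod_{i\in J}(n_i-1)\ge|L|/2$. As $L$ is not big, this corner lies in $S$ with probability at most $2/R$. Summing over $J$ gives $2p_w\le\eta$.

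The array $y''$ is itself minimal. Indeed, if $z$ were equivalent to $y''$ with $\|z\|<\|y''\|$, then $y'+z$ would be equivalent to $y$, with $\|y'+z\|\le\|y'\|+\|z\|<\|y\|$. Hence $E(y'')\ge2^{-l}\|y''\|$ by Lemma \ref{lm:cone}. Substituting both bounds into \eqref{eq:split} proves the lemma.
\end{proof}

\begin{lemma}\label{lm:count}
For each $s\ge0$, at most $R^{2s}$ sets of size $s$ occur as the dense part of a subset of $W$.
\end{lemma}

\begin{proof}
Suppose that $|S''|=s\ge1$. Each cell lies in fewer than $2^k$ flats, and $S\cap L\subset S''$ for every big flat $L$. Therefore
\[
\sum_{L\text{ big}}|L|\le R\sum_{L\text{ big}}|S''\cap L|\le2^kRs .
\]
Every flat has more than $R^2$ cells. So there are at most $2^ks/R$ big flats, and at most $2^kN/R^2<N$ flats altogether. By \eqref{eq:sizes}, the family of big flats can be chosen in at most $N^{2^ks/R}\le e^s$ ways. Given this family, $S''$ is an $s$-element subset of a known set of at most $2^kRs$ cells, which leaves at most $(e2^kR)^s$ choices. The lemma follows since $e^22^k\le R$.
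\end{proof}

Let $\mathcal D$ be the set of all arrays of the form $y''$ with $y\in H^W$. For $\theta\le N^{-1/3}$, Lemmas \ref{lm:block} and \ref{lm:count} give
\begin{equation}\label{eq:dense}
\sum_{z\in\mathcal D}\theta^{2^{-l}\|z\|}\le\sum_{s\ge0}R^{2s}F(\theta^{2^{-l}})^s\le1+\frac2R .
\end{equation}
Also $\eta\log N\le4R^{-1/2}$ by \eqref{eq:sizes}. Hence
\begin{equation}\label{eq:eta}
\theta^{1-\eta}=\theta\,(1+O(R^{-1/2}))\le N^{-1/3}\qquad\text{whenever }N^{-2}\le\theta\le N^{-2/5}.
\end{equation}

\begin{proposition}\label{prop:compare}
If $1/R\le\tau_t\le\log R$, then
\begin{align}
\sum_{y\in\widehat G}(\lambda_y^+)^t&\le e^{\tau_t}\big(1+O(R^{-1/3})\big),\label{eq:trace}\\
\sum_{y\in\widehat G}\big|(\lambda_y^+)^t-\mu_y^t\big|&=O\big(e^{\tau_t}R^{-1/3}\big).\label{eq:l1}
\end{align}
\end{proposition}

\begin{proof}
Put $\tau=\tau_t$ and $\theta=\lambda^t=\tau/K$, which lies in the range of \eqref{eq:eta}. Choose a minimal array $y\in H^W$ in each class. By \eqref{eq:bern} and Lemma \ref{lm:split},
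\begin{equation}\label{eq:major}
(\lambda_y^+)^t\le\theta^{(1-\eta)\|y'\|}\,\theta^{2^{-l}\|y''\|}.
\end{equation}
The pair $(y',y'')$ determines the class. Summing over all $y'\in H^W$ and $y''\in\mathcal D$ and using \eqref{eq:dense}, we get
\[
\sum_y(\lambda_y^+)^t\le\Big(1+\frac2R\Big)\big(1+F(\theta^{1-\eta})\big)^{|W|}\le\Big(1+\frac2R\Big)\exp\big(\tau+O(\tau R^{-1/2})\big).
\]
The last step uses Lemma \ref{lm:block}, \eqref{eq:eta} and $\kappa M|W|=K$. This proves \eqref{eq:trace}.

By \eqref{eq:long} we have $\kappa M\theta\le1/R$ and $|W^\circ|\ge(1-1/R)|W|$. Thus
\[
\sum_y\mu_y^t=(1+\kappa M\theta)^{|W^\circ|}\ge e^{\tau(1-2/R)}.
\]
Since $\gamma t\le\log(1/\theta)\le2\log N$, Lemma \ref{lm:lower} gives
\[
\sum_y\max\{\mu_y^t-(\lambda_y^+)^t,0\}\le\frac{10\log N}{R^2}\sum_{j\ge0}\frac{j^2\tau^j}{j!}=\frac{10\log N}{R^2}(\tau^2+\tau)e^\tau=O(e^\tau/R).
\]
Combine these two estimates with \eqref{eq:trace} and the identity $|a-b|=a-b+2\max\{b-a,0\}$ to obtain \eqref{eq:l1}.
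\end{proof}

We have $\tau_{2t}=\sigma_t^2$, and $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$. So Parseval's identity, together with \eqref{eq:neg} and \eqref{eq:l1} at time $2t$, gives
\begin{equation}\label{eq:l2}
\|f_t-g_t\|_2=O\big(e^{\sigma_t^2/2}R^{-1/6}\big)\qquad\text{whenever }1/R\le\sigma_t^2\le\log R .
\end{equation}

\subsection{Proof of the total variation profile}

We use the mean central limit theorem in the following form \cite{Go}. If the $\xi_w$ are independent and centered, with $s^2=\sum_w\E\xi_w^2>0$, then every $1$-Lipschitz function $\psi$ satisfies
\begin{equation}\label{eq:clt}
\Big|\E\psi\Big(\sum_w\xi_w\Big)-\E\psi(sZ)\Big|\le\frac1{s^2}\sum_w\E|\xi_w|^3 .
\end{equation}

\begin{lemma}\label{lm:clt}
If $\sigma_t^2\le\log R$, then $g_t>0$, and every $1$-Lipschitz function $\psi$ satisfies
\[
\E\psi(\log g_t)=\E\psi(\sigma_tZ-\sigma_t^2/2)+O\big((1+\sigma_t^2)/R\big).
\]
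\end{lemma}

\begin{proof}
The variables $\xi_w=\lambda^t\phi(x_w)$, $w\in W^\circ$, are independent and centered. Since $\lambda^t\le N^{-1/3}$, \eqref{eq:long} shows that $|\xi_w|\le1/R$ and $(1-1/R)\sigma_t^2\le s^2\le\sigma_t^2$. Using $|\log(1+\xi)-\xi+\xi^2/2|\le|\xi|^3$, we get
\[
\E\Big|\log g_t-\sum_w\xi_w+\frac{s^2}2\Big|\le\frac12\Big(\sum_w\E\xi_w^4\Big)^{1/2}+\sum_w\E|\xi_w|^3\le\frac{s+s^2}R .
\]
The right side of \eqref{eq:clt} is at most $1/R$. Replacing $s$ by $\sigma_t$ costs at most $(\sigma_t+\sigma_t^2)/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}(a)]
We have $d(t)=\E\max\{1-f_t,0\}$. The function $\psi(u)=\max\{1-e^u,0\}$ is $1$-Lipschitz, and
\[
\E\psi(\sigma Z-\sigma^2/2)=\Phi(\sigma/2)-\Phi(-\sigma/2)=\Psi(\sigma).
\]
So \eqref{eq:l2} and Lemma \ref{lm:clt} give
\begin{equation}\label{eq:window}
d(t)=\Psi(\sigma_t)+O(R^{-1/12})\qquad\text{whenever }1/R\le\sigma_t^2\le\tfrac16\log R .
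\end{equation}
Let $t_1$ be the first time at which $\sigma_t^2\le\frac16\log R$, and let $t_2$ be the first time at which $\sigma_t\le R^{-1/24}$. Since $\sigma_0^2=K$ and $\lambda^2\ge1/2$, we have $\sigma_{t_1}^2\ge\frac1{12}\log R$ and $\sigma_{t_2}\ge\frac12R^{-1/24}$.

\textbf{Step 1: $t\le t_1$.} We have $1-\Psi(\sigma_{t_1})\le e^{-\sigma_{t_1}^2/8}\le R^{-1/96}$. By \eqref{eq:window} at $t_1$ and monotonicity in $t$, both $d(t)$ and $\Psi(\sigma_t)$ equal $1-O(R^{-1/96})$.

\textbf{Step 2: $t_1\le t\le t_2$.} Here $\Psi(\sigma_t)$ is at least a constant multiple of $R^{-1/24}$. So \eqref{eq:window} gives a relative error $O(R^{-1/24})$.

\textbf{Step 3: $t\ge t_2$.} Write $f_t=1+\lambda^t\Lambda+r_t$, where $\Lambda$ is the sum of the $K$ characters of norm $1$. By \eqref{eq:neg} and \eqref{eq:trace} at time $2t_2$,
\[
\|r_{t_2}\|_2^2=\sum_y\lambda_y^{2t_2}-1-\sigma_{t_2}^2=O\big(\sigma_{t_2}^4+R^{-1/3}\big)=O(R^{-1/6}).
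\]
By \eqref{eq:bern} and Lemmas \ref{lm:gap} and \ref{lm:neg}, we have $|\lambda_y|\le\lambda$ for all $y\ne0$. Hence $\|r_t\|_2/\sigma_t$ is nonincreasing in $t$, and
\[
\frac{d(t)}{\sigma_t}=\frac{\|\Lambda\|_1}{2\sqrt K}+O(R^{-1/24})\qquad\text{for all }t\ge t_2.
\]
For these $t$ we also have $\Psi(\sigma_t)/\sigma_t=(2\pi)^{-1/2}+O(R^{-1/12})$. Step 2 at $t=t_2$ therefore shows that $\|\Lambda\|_1/(2\sqrt K)=(2\pi)^{-1/2}+O(R^{-1/24})$. The relative error is thus $O(R^{-1/24})$ for every $t\ge t_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $N\to\infty$, cutoff follows from Theorem \ref{multi}(a). Otherwise, pass to a subsequence on which the sides are constant, and on which $q$ is either constant or tends to infinity.

If $q$ is constant, then $t_{mix}(1-\ep)=0<t_{mix}(\ep)$ for small $\ep$, so there is no cutoff. If $q\to\infty$, then $\gamma\asymp q^{-2}$, with constants now depending on the sides. By \eqref{eq:bern}, \eqref{eq:crude} and Lemma \ref{lm:neg}, none of which requires \eqref{eq:range},
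\[
4d(t)^2\le\sum_{y\ne0}\lambda_y^{2t}\le\exp\big(6N\lambda^{2t/2^k}\big)-1+q^N4^{-t}
\]
as soon as $\lambda^{2t/2^k}\le1/4$. Hence $\gamma\, t_{mix}(1/2)$ is bounded. On the other hand, testing $f_t-1$ against $\chi_{e_v}$ gives $2d(t)\ge\lambda^t$. So $\liminf\gamma\, t_{mix}(\ep)\ge\log\frac1{2\ep}$, and taking $\ep$ small rules out cutoff.
\end{proof}

\begin{remark}\label{rem:cont}
The rate-one continuous-time walk has the same total variation profile. Its density is the average of $f_T$, where $T$ is Poisson with mean $t$. If $N\to\infty$ and $\sigma_t\to\sigma\in(0,\infty)$, then $\gamma\sqrt t\to0$, so $\sigma_T\to\sigma$ in probability. Since $\|g_T-g_t\|_2^2\le\sum_j(\sigma_T^j-\sigma_t^j)^2/j!$, estimate \eqref{eq:l2} shows that $\|f_T-f_t\|_1\to0$ in probability. This quantity is at most $2$, so its mean tends to $0$ as well.
\end{remark}

\subsection{Proof of the other profiles}

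\begin{proof}[Proof of Theorem \ref{multi}(b)]
By \eqref{eq:l2} and Lemma \ref{lm:clt}, the random variable $f_t$ converges in distribution to $Y=e^{\sigma Z-\sigma^2/2}$, and $\E[Y\log Y]=\sigma^2/2$. By uniform integrability, it suffices to show that $\|f_t\|_p$ stays bounded for each fixed even integer $p$. By \eqref{eq:neg}, we may replace $f_t$ by $\tilde f_t=\sum_y(\lambda_y^+)^t\chi_y$.

Put $\theta=\lambda^t$, which lies in the range of \eqref{eq:eta}. Define
\[
\zeta=\sum_{h\in H\setminus\{0\}}\theta^{(1-\eta)\nu(h)}\chi_h,\qquad
Q_1(x)=\prod_{w\in W}\big(1+\zeta(x_w)\big),\qquad
Q_2=\sum_{z\in\mathcal D}\theta^{2^{-l}\|z\|}\chi_z .
\]
Inequality \eqref{eq:major} holds at every time. It shows that the Fourier coefficients of $Q_1Q_2$ dominate those of $\tilde f_t$, which are nonnegative. The same is then true of their $(p/2)$th powers, as in the classical majorant argument of Hardy and Littlewood. Parseval's identity and \eqref{eq:dense} give
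\[
\|\tilde f_t\|_p\le\|Q_1Q_2\|_p\le2\|Q_1\|_p.
\]

The function $\zeta$ is real and centered. By Lemma \ref{lm:block}, \eqref{eq:long} and \eqref{eq:eta},
\[
|\zeta|\le F(\theta^{1-\eta})\le1/R,\qquad \E\zeta^2=F(\theta^{2(1-\eta)})\le2\sigma_t^2/|W| .
\]
Thus $\E(1+\zeta)^r\le\E e^{r\zeta}\le1+r^2\E\zeta^2$ for $1\le r\le R$.

For a set $J$ of long directions, let $W_J$ consist of the $w\in W$ such that $w_i=n_i$ exactly when $i\in J$. These sets partition $W$, and $W_\emptyset=W^\circ$. Each $W_J$ can be moved into $W^\circ$ by permuting the indices in each direction, so its blocks are independent and uniform. Hence
\[
\Big\|\prod_{w\in W_J}(1+\zeta(x_w))\Big\|_r\le\exp\big(2r\sigma_t^2|W_J|/|W|\big)\qquad(1\le r\le R).
\]
Apply H\"older's inequality with $r=2p$ for $J=\emptyset$, and with $r=2^{k+1}p$ for the other sets $J$. Both exponents are at most $R$ for large $N$. Since $|W\setminus W^\circ|\le|W|/R$, we get
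\[
\|Q_1\|_p\le\exp\big(4p\sigma_t^2+2^{k+2}p\sigma_t^2/R\big)\le e^{5p\sigma_t^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}(c)]
By \eqref{eq:neg} and \eqref{eq:l1}, we have $\|f_t-g_t\|_\infty\to0$. Each term $\lambda^t\phi(x_w)$ has absolute value at most $\tau_t/|W|\le1/R$. Together with $|W\setminus W^\circ|\le|W|/R$, this gives, uniformly in $x$,
\[
\log g_t(x)=\lambda^t\sum_{w\in W}\phi(x_w)+O(\tau_t/R)=\frac{\tau_t}N\sum_{v\in V}\cos\frac{2\pi x_v}q+O(\tau_t/R).
\]
The first claim follows. The approximating function takes values in $[e^{-\tau},e^\tau]$ and equals $e^\tau$ at $x=0$, which gives the second claim.
\end{proof}

\begin{remark}
Part (c) also determines the separation distance $1-\min_xf_t(x)$. Suppose for example that $\sum_i1/n_i\to0$. The array that equals $(-1)^{v_1+\dots+v_k}\lfloor q/2\rfloor$ on $\prod_i[2\lfloor n_i/2\rfloor]$ and $0$ elsewhere lies in $G$, and it minimizes all but $o(N)$ of the cosines. The separation distance is therefore $1-e^{-\tau}+o(1)$ for even $q$, and $1-e^{-\tau\cos(\pi/q)}+o(1)$ for odd $q$.
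\end{remark}

\end{document}
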